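\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Kil}{\mathrm{Kil}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\p}{\bar{p}_3}
\newcommand{\tG}{\widetilde{G}}

\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\title{Cut locus of the symmetric Riemannian problem on $\PSL_2(\R)$
via the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Podobryaev and Sachkov on the cut time and the cut
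locus of the axisymmetric left-invariant Riemannian metrics on $\PSL_2(\R)$. On the universal
covering, two shortest arcs of equal length that start at the identity and end on the same
cylinder around the axis of symmetry are congruent, because $\frac{\sin x}{x}$ and
$\frac{\sinh x}{x}$ are monotone. The intermediate value theorem turns this observation into a
description of all shortest arcs. The proof needs no Jacobian, no comparison of Maxwell strata
and no global diffeomorphism theorem. It applies to $\SL_2(\R)$ and to all other coverings of
$\PSL_2(\R)$ as well.
\end{abstract}

\section{Introduction}

On a complete Riemannian manifold, a geodesic issued from a given point is a shortest arc up to
some moment, possibly infinite, and is not a shortest arc afterwards. This moment is the
\emph{cut time}, the point reached at this moment is the \emph{cut point}, and the cut points of
all geodesics from the given point form its \emph{cut locus}. For a left-invariant metric on a
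Lie group it suffices to study the geodesics issued from the identity.

Let $G=\PSL_2(\R)$ be the group of orientation preserving isometries of the hyperbolic plane.
Endow it with a left-invariant metric with eigenvalues $I_1=I_2$ and $I_3$, the last one
belonging to the time-like direction of the Killing form. A.~V.~Podobryaev and
Yu.~L.~Sachkov~\cite[Theorems~2 and~3]{PS} found the cut time and the cut locus of every such
metric. For $I_3\leqslant 2I_1$ the cut locus is the plane of central symmetries; for
$I_3>2I_1$ an interval of rotations is attached to this plane. The purpose of this paper is a
simpler proof of their result, which is stated in full in Theorems~\ref{th-time}
and~\ref{th-locus} below.

Let us recall the known approaches. The proof in~\cite{PS} finds the Maxwell points produced by
symmetries, compares the corresponding times with each other and with the first conjugate time,
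and then applies Hadamard's global diffeomorphism theorem. The same scheme is used by
A.~V.~Podobryaev~\cite{P} for lens spaces. It also underlies the recent alternative proof by
M.~T.~C.~Lau and A.~Bravo-Doddoli~\cite{LB} for the metric with $I_1=I_2=I_3$ on $\SL_2(\R)$.

The sub-Riemannian limit $I_3\to\infty$ was studied on $\PSL_2(\R)$ by
V.~N.~Berestovskii~\cite{B}, on $\SL_2(\R)$ by U.~Boscain and F.~Rossi~\cite{BR} and by
V.~N.~Berestovskii and I.~A.~Zubareva~\cite{BZ}, and on the universal covering by E.~Grong and
A.~Vasil'ev~\cite{GV}. D.~D'Alessandro and G.~Cho~\cite{DC} rederived the cut locus in
$\SL_2(\R)$ by passing to the quotient by rotations.

The argument closest to ours is in~\cite[proof of Theorem~5]{BR}. To exclude additional Maxwell
points, Boscain and Rossi equate the radial coordinates of two geodesics at the same time and
arrive at an equation of the form $\frac{\sin x}{x}=\frac{\sin y}{y}$. Lemma~\ref{lem-key} is a
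Riemannian version of their observation. Our contribution is the way it is used: on the
universal covering, the intermediate value theorem makes it prove optimality directly
(Propositions~\ref{prop-cover} and~\ref{prop-monotone}). Table~\ref{table} shows the effect.

\begin{table}[h]
\caption{The main steps of the proof in~\cite{PS} and their replacements.}
\label{table}
\medskip
\centering
\begin{tabular}{|p{0.52\linewidth}|p{0.38\linewidth}|}
\hline
Step in~\cite{PS} & Replacement \\
\hline
Continuity and comparison of the Maxwell times for three types of momenta
& Two formulas for one angle, (\ref{eq-theta}) and~(\ref{eq-return}) \\
\hline
Zeros of the Jacobian of the exponential map; Maslov index for light-like momenta
& One explicit Jacobi field \\
\hline
Topology of the complement of the Maxwell set, properness, Hadamard's theorem
& Lemma~\ref{lem-key} and the intermediate value theorem \\
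\hline
\end{tabular}
\end{table}

The plan of the proof is as follows:
\begin{enumerate}
\item integrate the geodesic equation and lift the geodesics to the universal covering $\tG$
(Section~\ref{sec-geodesics});
\item show that at a fixed time the radial coordinate determines a geodesic up to a symmetry
(Section~\ref{sec-symmetries});
\item deduce which arcs are shortest in $\tG$, and that the distance increases with the angular
coordinate (Section~\ref{sec-cover});
\item descend to $G$ (Section~\ref{sec-cut}).
\end{enumerate}
Section~\ref{sec-sl2} treats the other coverings of $G$.

No result of the papers cited above is used. We rely on three textbook facts of Riemannian
geometry~\cite{dC}. The scalar product of a Killing field with the velocity of a geodesic is
constant. On a complete connected manifold closed balls are compact and any two points are
joined by a shortest arc (the Hopf--Rinow theorem). If a nonzero Jacobi field along a geodesic
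vanishes at times $0$ and $T>0$, then the geodesic is not a shortest arc on $[0,t]$ for $t>T$
(Jacobi's theorem).

\section{Parametrization of geodesics}\label{sec-geodesics}

\subsection{Definitions and notation}

Our notation agrees with~\cite{PS}. We realize $G$ as $\SU_{1,1}/\{\pm1\}$, where
$\SU_{1,1}\simeq\SL_2(\R)$ consists of the matrices
$$
Q=\begin{pmatrix} z & w\\ \bar w & \bar z\end{pmatrix},\qquad
z=q_0+iq_3,\quad w=q_1+iq_2,\quad |z|^2-|w|^2=1,
$$
acting on the Poincar\'e disk by $\zeta\mapsto\frac{z\zeta+w}{\bar w\zeta+\bar z}$. In the basis
$$
e_1=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
e_2=\frac12\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
e_3=\frac12\begin{pmatrix}i&0\\0&-i\end{pmatrix}
$$
of the Lie algebra, the normalized Killing form $\Kil(X,Y)=2\,\mathrm{tr}\,XY$ has the matrix
$\diag(1,1,-1)$. The metric $\langle\cdot,\cdot\rangle$ has the matrix $\diag(I_1,I_1,I_3)$,
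where $I_1,I_3>0$. Put
$$
\eta=-\frac{I_1}{I_3}-1<-1 .
$$
The \emph{momentum} $p=p_1e_1+p_2e_2+p_3e_3$ of a velocity $\Omega=Q^{-1}\dot Q$ is defined by
$\Kil(p,\cdot)=\langle\Omega,\cdot\rangle$, that is, $I_1\Omega=p+\eta p_3e_3$. The momenta of
unit velocities form the ellipsoid
$C=\{\frac{p_1^2+p_2^2}{I_1}+\frac{p_3^2}{I_3}=1\}$. Writing $\Kil(p)=\Kil(p,p)$, we have on $C$
\begin{equation}\label{eq-C}
p_1^2+p_2^2=I_1+(1+\eta)p_3^2,\qquad \Kil(p)=I_1+\eta p_3^2 .
\end{equation}
The momentum $p$ is \emph{time-like}, \emph{light-like} or \emph{space-like} if $\Kil(p)$ is
negative, zero or positive. All geodesics start at the identity and are parametrized by
arclength $t\geqslant0$. Let
$$
u=\frac{t}{2I_1},\qquad |p|=\sqrt{|\Kil(p)|},\qquad \tau=|p|u,\qquad
\p=\frac{p_3}{|p|}\quad(\text{if }|p|\ne0).
$$
As $p$ runs over the time-like part of $C$, the number $|\p|$ takes exactly the values in
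$[1,+\infty)$.

\subsection{Equations of geodesics}

The following formulas are known~\cite[Section~2]{PS}; we include a derivation.

\begin{Proposition}\label{prop-geodesics}
The geodesic with initial momentum $p\in C$ is given by
\begin{equation}\label{eq-zw}
z=(c+ip_3s)\,e^{i\eta p_3u},\qquad w=(p_1+ip_2)\,s\,e^{-i\eta p_3u},
\end{equation}
where the pair $(c,s)$ equals $\bigl(\cos\tau,\frac{\sin\tau}{|p|}\bigr)$, $(1,u)$ or
$\bigl(\cosh\tau,\frac{\sinh\tau}{|p|}\bigr)$ for time-, light- or space-like $p$ respectively.
\end{Proposition}

\begin{proof}
Let $p(t)$ be the momentum at time $t$. Left shifts are isometries, and so are right shifts by
$\exp(\R e_3)$, since $I_1=I_2$. Hence $Q\mapsto XQ$, for any $X$ in the Lie algebra, and
$Q\mapsto Qe_3$ are Killing fields. Their scalar products with $\dot Q$ are
$\Kil(Qp(t)Q^{-1},X)$ and $-p_3(t)$. Thus $Qp(t)Q^{-1}=p$ and $p_3(t)=p_3$, so that
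$I_1\dot Q=pQ+\eta p_3Qe_3$. The solution with $Q(0)=1$ is
$$
Q=\exp(2up)\exp(2u\eta p_3e_3).
$$
The matrix $(2p)^2$ is the scalar $\Kil(p)$, so $\exp(2up)=c+2sp$. Multiplying the two matrices
gives~(\ref{eq-zw}).
\end{proof}

Note that $c$ and $s$ are smooth functions of $u$ and $\Kil(p)$, and that
$\frac{ds}{du}=c$, $\frac{dc}{du}=\Kil(p)s$, $c^2-\Kil(p)s^2=1$. Denote the first positive
zero of $s$, as a function of $t$, by
$$
t_*(p)=\begin{cases}\dfrac{2\pi I_1}{|p|},&\text{if $p$ is time-like},\\[2mm]
+\infty,&\text{otherwise}.\end{cases}
$$

\subsection{Model of the universal covering}

Writing $z=\sqrt{1+|w|^2}\,e^{i\theta}$, we identify the universal covering $\tG$ with the space
$\R\times\mathbb{C}$ of pairs $(\theta,w)$. The deck transformations of $\tG\to G$ are
\begin{equation}\label{eq-deck}
(\theta,w)\mapsto(\theta+k\pi,(-1)^kw),\qquad k\in\Z .
\end{equation}
The lifted metric is left-invariant and hence complete. Let
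$\gamma_p(t)=(\theta(p,t),w(p,t))$ be the lift of the geodesic~(\ref{eq-zw}) that starts at
$(0,0)$. Differentiating the argument of $z$, we get
\begin{equation}\label{eq-theta}
\frac{d\theta}{du}=\eta p_3+p_3\,\frac{c^2-\Kil(p)s^2}{|z|^2}
=p_3\Bigl(\eta+\frac1{|z|^2}\Bigr).
\end{equation}
The last bracket is at most $\eta+1<0$. So $\theta\equiv0$ if $p_3=0$, and otherwise $|\theta|$
increases strictly from $0$ to $+\infty$.

Let $p$ be time-like. As $t$ runs from $0$ to $t_*(p)$, the point
$c+ip_3s=\cos\tau+i\p\sin\tau$ describes half of an ellipse, and its argument changes by
$\pi\,\sgn\,p_3$. Therefore
\begin{equation}\label{eq-return}
w(p,t_*(p))=0,\qquad \theta(p,t_*(p))=\pi\,(1+\eta|\p|)\,\sgn\,p_3 .
\end{equation}

\section{Symmetries and comparison of geodesics}\label{sec-symmetries}

Conjugation by a diagonal matrix and entrywise complex conjugation are automorphisms of
$\SU_{1,1}$. Their differentials, a rotation of the plane of $e_1,e_2$ and $\diag(1,-1,-1)$,
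preserve the metric. They lift to the isometries
$$
(\theta,w)\mapsto(\theta,e^{i\alpha}w),\qquad (\theta,w)\mapsto(-\theta,\bar w)
$$
of $\tG$, which fix $(0,0)$ and preserve $|\theta|$ and $|w|$. Two geodesics will be called
\emph{congruent} if a composition of these isometries maps one to the other. The orbits of such
compositions on $C$ are the level sets of $|p_3|$. So $\gamma_p$ and $\gamma_{p'}$ are congruent
whenever $|p_3|=|p_3'|$.

\begin{Lemma}\label{lem-key}
Let $p,p'\in C$ and $0<t\leqslant\min(t_*(p),t_*(p'))$. If $|w(p,t)|=|w(p',t)|$, then
$\gamma_p$ and $\gamma_{p'}$ are congruent.
\end{Lemma}

\begin{proof}
We have $s=uf(u^2\Kil(p))$, where
$$
f(-x^2)=\frac{\sin x}{x},\qquad f(0)=1,\qquad f(x^2)=\frac{\sinh x}{x}\qquad(x>0).
$$
The function $f$ is nonnegative and strictly increasing on $[-\pi^2,+\infty)$, and the condition
$t\leqslant t_*(p)$ means that $u^2\Kil(p)$ lies in this interval. Under this condition
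(\ref{eq-C}) and~(\ref{eq-zw}) give
$$
|w(p,t)|=u\,\sqrt{I_1+(1+\eta)p_3^2}\;\,f\bigl(u^2(I_1+\eta p_3^2)\bigr).
$$
Since $\eta<-1$, the last two factors are nonnegative and strictly decreasing in $|p_3|$. So is
their product. Hence $|p_3|=|p_3'|$.
\end{proof}

\section{Shortest arcs on the universal covering}\label{sec-cover}

By symmetry, the distance in $\tG$ from $(0,0)$ to $(\theta,w)$ has the form $D(|\theta|,|w|)$.
The function $D$ is continuous. Closed balls are compact, so $D(\theta,\rho)\to+\infty$ as
$\theta\to+\infty$, for every fixed $\rho\geqslant0$.

\begin{Proposition}\label{prop-cover}
The geodesic $\gamma_p$ is a shortest arc in $\tG$ on $[0,t]$ if and only if
$t\leqslant t_*(p)$.
\end{Proposition}

\begin{proof}
\emph{Necessity.} We may assume that $p$ is time-like. The tangent plane $T_pC$ contains a
vector $v\neq0$ with $v_3=0$. Differentiate~(\ref{eq-zw}) with respect to $p$ in the direction
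$v$. By~(\ref{eq-C}), the functions $c$ and $s$ depend on $p\in C$ only through $p_3$. So we
obtain the Jacobi field
$$
\delta z=0,\qquad \delta w=(v_1+iv_2)\,s\,e^{-i\eta p_3u}.
$$
It is nonzero and vanishes at times $0$ and $t_*(p)$. Jacobi's theorem applies.

\emph{Sufficiency.} Let $0<t\leqslant t_*(p)$ and $\rho=|w(p,t)|$. The set $\{|w|=\rho\}$ is
connected, and the distance from $(0,0)$ is unbounded on it. At its point $\gamma_p(t)$ this
distance is at most $t$. By the intermediate value theorem, the set contains a point at distance
exactly $t$. Let $\gamma_{p'}|_{[0,t]}$ be a shortest arc to that point. By the first part of
the proof, $t\leqslant t_*(p')$. By Lemma~\ref{lem-key}, $\gamma_p$ is congruent to
$\gamma_{p'}$. Hence $\gamma_p|_{[0,t]}$ is a shortest arc too.
\end{proof}

\begin{Proposition}\label{prop-monotone}
For every $\rho\geqslant0$ the function $D(\cdot,\rho)$ is strictly increasing on $[0,+\infty)$.
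\end{Proposition}

\begin{proof}
Suppose that $D(\theta,\rho)=D(\theta',\rho)=t$ with $\theta,\theta'\geqslant0$. If $t=0$, then
$\theta=\theta'=0$. If $t>0$, then shortest arcs to $(\theta,\rho)$ and $(\theta',\rho)$ are
congruent by Proposition~\ref{prop-cover} and Lemma~\ref{lem-key}, so again $\theta=\theta'$.
Thus $D(\cdot,\rho)$ is injective. Being continuous and tending to $+\infty$, it is strictly
increasing.
\end{proof}

\section{Cut locus}\label{sec-cut}

Let $t_0(p)$ be the first positive zero of $q_0=|z|\cos\theta$ along the geodesic, with
$t_0(p)=+\infty$ for $p_3=0$. By~(\ref{eq-theta}), for $p_3\ne0$ it is the unique time at which
$|\theta|=\frac\pi2$, and for all $p\in C$
\begin{equation}\label{eq-t0}
|\theta(p,t)|\leqslant\frac\pi2\quad\Longleftrightarrow\quad t\leqslant t_0(p).
\end{equation}
Explicitly, by~(\ref{eq-zw}), for $p_3\neq0$ the time $t_0(p)$ equals
$$
\frac{2I_1\tau_0^e(\p)}{|p|},\qquad t_0^p(p_3),\qquad \frac{2I_1\tau_0^h(\p)}{|p|}
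$$
for time-, light- and space-like $p$ respectively. Here $\tau_0^e$, $t_0^p$ and $\tau_0^h$ are
the first positive roots of the equations
\begin{align*}
\cos\tau\,\cos(\tau\eta\p)&=\p\sin\tau\,\sin(\tau\eta\p),\\
\cos\frac{t\eta p_3}{2I_1}&=\frac{tp_3}{2I_1}\,\sin\frac{t\eta p_3}{2I_1},\\
\cosh\tau\,\cos(\tau\eta\p)&=\p\sinh\tau\,\sin(\tau\eta\p).
\end{align*}

\begin{Proposition}\label{prop-min}
The cut time in $G$ is $t_{cut}(p)=\min(t_*(p),t_0(p))$.
\end{Proposition}

\begin{proof}
Let $(\theta,w)=\gamma_p(t)$. Curves in $G$ lift to $\tG$ with the same length. So
by~(\ref{eq-deck}) the distance in $G$ from the identity to the image of $(\theta,w)$ is the
right-hand side of the chain
$$
t\;\geqslant\;D(|\theta|,|w|)\;\geqslant\;\min_{k\in\Z}D(|\theta+k\pi|,|w|).
$$
The geodesic is a shortest arc in $G$ on $[0,t]$ exactly when both inequalities are equalities.
By Proposition~\ref{prop-cover}, the first one is an equality if and only if
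$t\leqslant t_*(p)$. By Proposition~\ref{prop-monotone}, the second one is an equality if and
only if $|\theta|\leqslant\frac\pi2$, that is, $t\leqslant t_0(p)$.
\end{proof}

\begin{Theorem}[Podobryaev, Sachkov]\label{th-time}
$(1)$ If $\eta\leqslant-\frac32$, then $t_{cut}(p)=t_0(p)$ for all $p\in C$.\\
$(2)$ If $-\frac32<\eta<-1$, then
$$
t_{cut}(p)=\begin{cases}
\dfrac{2\pi I_1}{|p|},&\text{if $p$ is time-like and }|\p|\leqslant-\dfrac{3}{2\eta},\\[3mm]
t_0(p),&\text{otherwise}.
\end{cases}
$$
In both cases $t_{cut}(p)=+\infty$ exactly when $p_3=0$.
\end{Theorem}

\begin{proof}
If $p$ is not time-like, then $t_*(p)=+\infty$ and $t_{cut}(p)=t_0(p)$. If $p$ is time-like,
then (\ref{eq-return}) and~(\ref{eq-t0}) give
\begin{equation}\label{eq-threshold}
t_*(p)\leqslant t_0(p)\quad\Longleftrightarrow\quad
\pi(-\eta|\p|-1)\leqslant\frac\pi2\quad\Longleftrightarrow\quad |\p|\leqslant-\frac3{2\eta},
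\end{equation}
and the three equalities hold simultaneously. This proves~(2). For $\eta\leqslant-\frac32$ we
have $|\p|\geqslant1\geqslant-\frac3{2\eta}$, so $t_*(p)\geqslant t_0(p)$. This proves~(1).
\end{proof}

Let $Z\subset G$ be the image of the plane $\{\theta=\frac\pi2\}$, that is, the set
$\{q_0=0\}$. Since $Q^2=2q_0Q-1$, it consists of all elements of order two in $G$. These are the
central symmetries of the hyperbolic plane. The point $(\theta,0)$ acts on the disk by
$\zeta\mapsto e^{2i\theta}\zeta$. We write $R_{0,\varphi}$ for the rotation
$\zeta\mapsto e^{i\varphi}\zeta$.

\begin{Theorem}[Podobryaev, Sachkov]\label{th-locus}
$(1)$ If $\eta\leqslant-\frac32$, then the cut locus is the plane $Z$ of central symmetries.\\
$(2)$ If $-\frac32<\eta<-1$, then the cut locus is the union of $Z$ and the interval of
rotations
$$
\overline{R_\eta}=\{R_{0,\pm\varphi}\mid\varphi\in[-2\pi(1+\eta),\pi]\}.
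$$
\end{Theorem}

\begin{proof}
A cut point reached at time $t_0(p)$ lies in $Z$. Conversely, take any point
$(\frac\pi2,w)\in\tG$ and a shortest arc $\gamma_p|_{[0,t]}$ to it. Then $t=t_0(p)$, and
$t\leqslant t_*(p)$ by Proposition~\ref{prop-cover}. So $t=t_{cut}(p)$, and every point of $Z$
is a cut point.

By Theorem~\ref{th-time}, further cut points occur only in case~(2). They are reached at time
$t_*(p)$, for time-like $p$ with $1\leqslant|\p|\leqslant-\frac3{2\eta}$.
By~(\ref{eq-return}), they are the images of the points $(\theta,0)$ with
$-\pi(1+\eta)\leqslant|\theta|\leqslant\frac\pi2$, and all these values of $\theta$ occur. These
images form $\overline{R_\eta}$.
\end{proof}

\section{Riemannian problem on $\SL_2(\R)$ and other coverings}\label{sec-sl2}

Let $G_n$ be the quotient of $\tG$ by the transformations~(\ref{eq-deck}) with $k\in n\Z$,
where $n\geqslant1$. Thus $G_1=\PSL_2(\R)$ and $G_2=\SL_2(\R)$.

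\begin{Corollary}\label{cor-coverings}
$(1)$ In $\tG$ the cut time is $t_*(p)$, and the cut locus is the pair of rays
$\{w=0,\ |\theta|\geqslant-\pi(1+\eta)\}$.\\
$(2)$ In $G_n$ the cut time is the minimum of $t_*(p)$ and the time at which
$|\theta|=\frac{n\pi}2$ $($infinite for $p_3=0)$. The cut locus is the image of the set
$$
\Bigl\{\theta=\frac{n\pi}2\Bigr\}\cup
\Bigl\{w=0,\ -\pi(1+\eta)\leqslant|\theta|\leqslant\frac{n\pi}2\Bigr\}.
$$
It reduces to a plane if and only if $\eta\leqslant-1-\frac n2$.
\end{Corollary}

\begin{proof}
Statement~(1) follows from Proposition~\ref{prop-cover} and~(\ref{eq-return}). For~(2), repeat
the proofs of Section~\ref{sec-cut} with $k\in n\Z$ and with $\frac{n\pi}2$ in place of
$\frac\pi2$. The last inequality in~(\ref{eq-threshold}) becomes
$|\p|\leqslant-\frac{n+2}{2\eta}$.
\end{proof}

\begin{Remark}
For $\SL_2(\R)$ the plane is $\{q_3=0,\ q_0<0\}$, and the interval appears for $\eta>-2$. At
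$\eta=-2$ this agrees with~\cite{LB}. Theorem~4 in the arXiv text of~\cite{PS} omits the
condition $q_0<0$ and gives the threshold $-\frac32$, which should read $-2$. For instance, for
$\eta=-\frac74$ the geodesic with $\p=1$ has its cut point at $|\theta|=\frac{3\pi}4$, where
$q_3\ne0$. This does not affect the results of~\cite{PS} on $\PSL_2(\R)$.
\end{Remark}

\end{document}
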